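\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\bl}{\mathbf l}
\newcommand{\bn}{\mathbf n}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\title{The third moment of primes in arithmetic progressions\\ for moduli down to $x^{7/8}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Parry bounded the third moment of primes in arithmetic progressions, averaged over the moduli $q\le Q$, by a quantity corresponding to $h^{1+o(1)}$, where $h=x/Q$ is at most a power of $\log x$. We replace this bound by an asymptotic formula with lower order terms and a power saving, and we allow $h$ to be as large as $x^{1/8-\epsilon}$. The proof uses the recently established zero-free half-plane $\Re s>7/8$ for Dirichlet $L$-functions. The range matches this input: a longer range, for both of the usual centrings, would give a larger zero-free half-plane for $\zeta(s)$.
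\end{abstract}

\section{Introduction}

Montgomery and Soundararajan \cite{MS} conjectured that the weighted number of primes in $(t,t+h]$, for random $t\le N$, is approximately normal with mean $h$ and variance $h\log(N/h)$. The moments are governed by sums $R_k(h)$ of singular series. For odd $k$ these were bounded by Kuperberg \cite{Ku} and by Bloom and Kuperberg \cite{BK}, and de la Bret\`eche \cite{dlB} proved that $R_3(h)=(\frac94+o(1))h\log^2h$. Assuming a strong form of the Hardy--Littlewood conjecture, he deduced that the third moment is asymptotic to $h\log^2(N/h^{3/2})$. Leung \cite{Le} has conditional results on the moments in progressions.

After an average over the modulus, the third moment can be treated without such conjectures. Let $\theta(x)=\sum_{p\le x}\log p$ and
\[
E_x(q,a):=\sum_{\substack{p\le x\\ p\equiv a\,(q)}}\log p-\frac{x}{\phi(q)},\qquad
M(x,Q):=\sum_{q\le Q}\phi(q)\sum_{\substack{a=1\\(a,q)=1}}^qE_x(q,a)^3 .
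\]
Define $M^*(x,Q)$ in the same way, subtracting $\theta(x)/\phi(q)$ in place of $x/\phi(q)$. Hooley \cite{Ho} found the first cancellation in $M$, and Vaughan \cite{V2} studied a variant with a different main term. Parry obtained a power saving in $x/Q$ in \cite{P1}, and in \cite{P2} the bound
\begin{equation}\label{parry}
M(x,Q)\ll Q^3(x/Q)^{1+\epsilon}+x^3(\log x)^{-A}\qquad(Q\le x/(\log x)^2).
\end{equation}
Because of the last term, the bounds of Hooley and Parry detect cancellation only when $x/Q$ is at most a power of $\log x$.

We use the quasi-Riemann hypothesis, proved in the 2026 preprint \cite{OAI}:
\begin{equation}\label{qrh}
\text{no Dirichlet $L$-function, $\zeta(s)$ included, has a zero with }\Re s>7/8 .
\end{equation}
All our other inputs are published results.

\begin{theorem}
There are absolute constants $c_1,c_2,c_3$ and $\delta>0$ such that, for $1\le Q\le x$ and any $\epsilon>0$,
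\begin{multline*}
M(x,Q)=\frac{3}{4\pi^2}\,Q^2x\left(\log^2\frac{Q^3}{x}+c_1\log x+c_2\log Q+c_3\right)\\
+O_\epsilon\left(Q^2x\Big(\frac Qx\Big)^{\delta}\log x+Qx^{15/8+\epsilon}+x^{11/4+\epsilon}\right),
\end{multline*}
and the same formula holds for $M^*(x,Q)$.

Conversely, let $\frac12<\lambda<1$. If $M$ and $M^*$ are both $\ll_\epsilon Q^2x^{1+\epsilon}$ at $Q=x^\lambda$, for all large $x$ and all $\epsilon>0$, then $\zeta(s)\ne0$ for $\Re s>\lambda$.
\end{theorem}

Thus $M(x,Q)=(\frac3{4\pi^2}+o(1))Q^2x\log^2(Q^3/x)$ for $x^{7/8+\epsilon}\le Q\le x$, which is the $q$-analogue of de la Bret\`eche's conditional formula. Also \eqref{parry} holds without its last term for $x^{7/8}\le Q\le x/(\log x)^{2/\epsilon}$. Some such upper limit on $Q$ is needed: at $Q=x/(\log x)^2$ our formula shows that a term $Q^2x\log^2x$ must be added to \eqref{parry}.

By the converse, the exponent $7/8$ in the range cannot be lowered for both $M$ and $M^*$ without lowering it in \eqref{qrh} for $\zeta(s)$. Slightly larger half-planes have been announced \cite{Liu}, and on GRH one would expect the asymptotic formula down to $Q=x^{1/2+\epsilon}$. Our argument does not go below $7/8$ in either case, because of the term $x^{11/4+\epsilon}$.

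\medskip
We now state the two estimates behind the theorem. Throughout, $x$ is large, $X\lesssim Y$ means $X\ll_\epsilon x^\epsilon Y$ for every $\epsilon>0$, and $n\sim N$ means $N\le n<2N$. Put $\Delta(t):=\theta(t)-t$, so that $\Delta(t)\lesssim x^{7/8}$ for $t\le x$ by \eqref{qrh}. Let $\vartheta(n)$ be $\log n$ for prime $n$ and $0$ otherwise. With $c_r$ the Ramanujan sum, and following \cite{V2}, let
\[
R:=x^{1/4},\qquad\Lambda_R(n):=\sum_{r\le R}\frac{\mu(r)}{\phi(r)}c_r(n),\qquad f:=\vartheta-\Lambda_R,\qquad S(\alpha):=\sum_{n\le x}f(n)e(n\alpha).
\]
Note that $\Lambda_R(n)=\sum_{d|n,\,d\le R}\lambda_d$ with $\lambda_d\lesssim1$. For a function $F$ on $\mathbb R/\mathbb Z$ and $1\le L\le x$ define the seminorm
\[
\cV_L(F):=\Big(\sum_{0<|j|\le x}\Big|\sum_{l\sim L}\hat F(jl)\Big|^2\Big)^{1/2}.
\]
Cauchy's inequality and the divisor bound give
\begin{equation}\label{triv}
\cV_L(F)^2\lesssim L\int_0^1|F|^2 .
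\end{equation}
The first estimate is
\begin{equation}\label{A}
\cV_L(|S|^2)^2\lesssim(L+x^{1/8})\,x^{5/2}\qquad(L\le x^{1/4}).
\end{equation}
For $L\ge x^{1/8}$ this is what \eqref{triv} would give if we knew the GRH bound $S\lesssim x^{3/4}$.

Next, $\bl=(l_1,l_2,l_3)$ denotes a triple of non-zero integers with sum $0$. Let
\begin{gather*}
\mathfrak a_p:=1-\frac2{(p-1)^2},\qquad\mathfrak b_p:=\frac p{(p-1)^2},\qquad C:=\prod_p\Big(1+\frac1{p(p-1)}\Big),\\
\Sg(\bl):=\prod_p\Big(\mathfrak a_p+\mathfrak b_p\big(1_{p|l_1}+1_{p|l_2}+1_{p|l_3}-1_{p|(l_1,l_2)}\big)\Big),\qquad\Sg_0(l):=\frac{|l|}{\phi(|l|)},\\
w(\bl):=(1-\max|l_i|)_+,\qquad
\mathcal F(h):=\sum_{\bl}\Sg(\bl)w(\bl/h)-3\sum_{l\ne0}\Sg_0(l)(h-|l|)_++2Ch^2 .
\end{gather*}
The second estimate is that, for some constants $b_0,b_1$ and $\delta>0$,
\begin{equation}\label{B}
\mathcal F(h)=\frac9{4\zeta(2)}\log^2h+b_1\log h+b_0+O(h^{-\delta})\qquad(h\ge1).
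\end{equation}
The cancellation between the first two sums in $\mathcal F$ was Parry's discovery \cite{P1}, and the work of \cite{P2} corresponds to $\mathcal F(h)\ll h^\epsilon$. The constant $9/4$ agrees with \cite{dlB}.

Section 2 deduces the theorem from \eqref{A} and \eqref{B}, starting as Hooley does by expanding the cube. Section 3 proves \eqref{A} and Section 4 proves \eqref{B}.

\section{Proof that \eqref{A} and \eqref{B} imply the theorem}

We also need two simpler bounds, proved after Lemma \ref{zeros}:
\begin{equation}\label{easy}
S(\alpha)\lesssim x^{7/8},\qquad\sum_{q\le Q}\sum_{(a,q)=1}E_x(q,a)^2\lesssim Qx+x^{7/4}.
\end{equation}
Write $X\doteq Y$ for $X-Y\lesssim Qx^{15/8}+x^{11/4}$, and let $Q_0:=x^{3/4}$. Since $\phi(q)E_x(q,a)\lesssim x$, the moduli $q\le Q_0$ contribute $\doteq0$ by \eqref{easy}. So we may assume $Q>Q_0$, and from now on $q$ runs over $(Q_0,Q]$.

Expand the cube and sort the terms by which primes coincide. Primes dividing $q$ are negligible, and we get
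\begin{equation}\label{expand}
M\doteq T_3+3T_2'-3xT_2+\int_{Q_0}^Q\Big(\frac q{\zeta(2)}\int_0^x\log^2t\,dt-3x\int_0^x\log t\,dt+C\,\frac{2x^3+3x^2\Delta(x)}q\Big)dq,
\end{equation}
where, with all arguments of $\vartheta$ in $(0,x]$,
\begin{gather*}
T_3:=\sum_q\phi(q)\sum_{\bl,n}\vartheta(n)\vartheta(n+l_1q)\vartheta(n-l_2q),\\
T_2':=\sum_q\phi(q)\sum_{l\ne0,\,n}\vartheta(n)^2\vartheta(n+lq),\qquad T_2:=\sum_q\sum_{l\ne0,\,n}\vartheta(n)\vartheta(n+lq).
\end{gather*}
The sums $T_3$ and $T_2$ are symmetric multilinear forms in their copies of $\vartheta$, and we insert $\vartheta=\Lambda_R+f$. To estimate errors we restrict $q$ to an interval $I\subseteq(Q',2Q']$ with $Q_0\le Q'\le Q$. Then all the $l$'s are less than $h':=x/Q'\le x^{1/4}$ in size.

\medskip\noindent\emph{Terms containing $f$ at least twice.}
Let $g$ be $f$ or $\Lambda_R$, and put $F:=|S|^2$ and $G(\alpha):=|\sum_{n\le x}g(n)e(n\alpha)|$. Since $\phi(q)=q\sum_{d|q}\mu(d)/d$, we have $\int_0^1|\sum_{q\in I}\phi(q)e(q\xi)|d\xi\lesssim Q'$. So at a cost of $Q'$ we may replace the weight $\phi(q)1_I(q)$ by $e(q\xi)$ and let $q$ run over $\mathbb Z$, keeping $|l_i|<h'$.

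Let $\varpi$ be the Haar probability measure on the coset $l_1\alpha_1-l_2\alpha_2=\xi$ of $(\mathbb R/\mathbb Z)^2$. Then $\int e(k_1\alpha_1+k_2\alpha_2)d\varpi$ equals $e(j\xi)$ if $(k_1,k_2)=j(l_1,-l_2)$ with $j\in\mathbb Z$, and is $0$ otherwise. Hence
\[
\Big|\sum_{n,q}e(q\xi)g(n)f(n+l_1q)f(n-l_2q)\Big|\le\frac12\int\big(F(\alpha_1)+F(\alpha_2)\big)G(\alpha_1+\alpha_2)\,d\varpi .
\]
By symmetry it is enough to consider
\[
\int F(\alpha_1)G(\alpha_1+\alpha_2)\,d\varpi=\sum_{|j|\le x}\hat F(-jl_3)\hat G(-jl_2)e(j\xi).
\]
This is non-negative, so we may sum it over $l_2$ and $l_3$ independently, through complete dyadic ranges. The term $j=0$ gives $\lesssim h'^2x^{3/2}$. For the other terms use Cauchy's inequality in $j$, then \eqref{A} for $F$ and \eqref{triv} for $G$. The total contribution to $T_3$ is
\[
\lesssim Q'\Big(h'^2x^{3/2}+\big((h'+x^{1/8})x^{5/2}\big)^{1/2}(h'x)^{1/2}\Big)\ll Q'(h'+x^{1/8})x^{7/4}\doteq0 .
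\]
The contribution to $xT_2$ is
\[
x\sum_{q\in I}\sum_{l\ne0}\hat F(lq)\lesssim x\big(Q'(h'+x^{1/8})x^{5/2}\big)^{1/2}\doteq0 .
\]
In $T_2'$ we may replace the last $\vartheta$ by $\Lambda_R$. Indeed $\sum_{q|k}\phi(q)\lesssim Q$ for $0<|k|\le x$, so by \eqref{easy} and Parseval the error is $\lesssim x^{7/8}\cdot x^{1/2}\cdot Qx^{1/2}$.

\medskip\noindent\emph{The remaining terms.}
For an interval $I'\subseteq[1,x]$, the divisor form of $\Lambda_R$ gives
\[
\sum_{q\in I'}\frac{\phi(q)}q\Lambda_R(n+l_1q)\Lambda_R(n-l_2q)=|I'|\,m(n)+O(x^\epsilon R^2),
\]
where $m(n)$ is the mean value of the summand over $q$. By the Chinese remainder theorem $m(n)$ is a sum, over squarefree $r_1,r_2\le R$, of products $\prod_pm_p$. Here $m_p$ is the mean over $q$ mod $p$ of
\[
\Big(1-\frac{1_{p|q}}p\Big)\Big(\frac{c_p(n+l_1q)}{1-p}\Big)^{1_{p|r_1}}\Big(\frac{c_p(n-l_2q)}{1-p}\Big)^{1_{p|r_2}}.
\]
If $p\nmid r_1r_2$ then $m_p=1-p^{-2}$. Otherwise, opening the Ramanujan sums shows that $m_p=u+vc_p(n)$, with $u,v\ll(p,l_1l_2l_3)/p^2$ independent of $n$. Hence
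\[
m(n)=\sum_r\gamma_rc_r(n)\qquad\text{with}\qquad\sum_rr|\gamma_r|\lesssim1 .
\]
At $n=1$, completing the sum over $r_1,r_2$ costs $\lesssim1/R$ and gives an Euler product. If $0,l_1,-l_2$ occupy $\nu$ classes mod $p$, its factor at $p$ is
\[
\frac p{(p-1)^2}\Big(p-\nu+1-\frac1p\Big)=\mathfrak a_p+(3-\nu)\mathfrak b_p .
\]
So $m(1)=\sum\mu(r)\gamma_r=\Sg(\bl)+O(x^\epsilon/R)$. For $y\le x$ we have
\[
\sum_{n\le y}\vartheta(n)c_r(n)=\mu(r)\theta(y)+O(x^\epsilon r),\qquad\sum_{n\le y}\Lambda_R(n)c_r(n)=1_{r\le R}\,\mu(r)y+O(x^\epsilon rR).
\]
Therefore, with errors $\lesssim x^{3/4}$, the sum $\sum_{n\le y}\Lambda_R(n)m(n)$ is $\Sg(\bl)y$ and the sum $\sum_{n\le y}f(n)m(n)$ is $\Sg(\bl)\Delta(y)$.

Now apply partial summation in $q$ and then in $n$. The total error is $\lesssim h'^2(xQ'R^2+Q'^2x^{3/4})\ll x^{11/4}$. Writing $J=J(t,q):=\{l\ne0:0<t+lq\le x\}$, we obtain
\[
T_3\doteq\int_{Q_0}^Qq\int_0^x\sum_{l_1,-l_2\in J}\Sg(\bl)\,\big(dt+3\,d\Delta(t)\big)\,dq .
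\]
The same calculation with a single factor $\Lambda_R(n+lq)$ gives
\begin{gather*}
xT_2\doteq x\int_{Q_0}^Q\int_0^x\sum_{l\in J}\Sg_0(l)\big(dt+2\,d\Delta(t)\big)dq,\qquad
T_2'\doteq\int_{Q_0}^Qq\int_0^x\sum_{l\in J}\Sg_1(l)\log t\,dt\,dq,\\
\Sg_1(l):=\prod_p\Big(1-\frac1{p(p-1)}+\frac{1_{p|l}}{p-1}\Big).
\end{gather*}
In $T_2'$ the term in $d\Delta$ is $\lesssim h'Q'^2x^{7/8}$ and has been dropped.

\medskip\noindent\emph{The terms in $\Delta$.}
Put $h:=x/q$. In \eqref{expand} these terms add up to $3\int q\int\kappa(t,q)\,d\Delta(t)\,dq$, where
\[
\kappa(t,q):=\sum_{l_1,-l_2\in J}\Sg(\bl)-2h\sum_{l\in J}\Sg_0(l)+Ch^2 .
\]
Expanding the Euler products as divisor sums, as in \eqref{c} below, we find for fixed $l_1$ that
\[
\sum_{-l_2\in J}\Sg(\bl)=h\Sg_0(l_1)+O(x^\epsilon),\qquad\text{and also}\qquad\sum_{l\in J}\Sg_0(l)=Ch+O(x^\epsilon).
\]
So $\kappa\lesssim h$. As $t$ runs from $0$ to $x$, an integer enters or leaves $J$ only $O(h)$ times, and by the first formula $\kappa$ changes by $\lesssim1$ each time. Hence $\int\kappa\,d\Delta\lesssim hx^{7/8}$, and these terms are $\doteq0$.

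\medskip\noindent\emph{The main term.}
Let $\mathcal D(u):=\sum_{1\le l\le u}\Sg_1(l)-u\ll\log(2+u)$. We have shown that
\[
M\doteq\int_{Q_0}^Qq\Big(x\mathcal F(h)+\frac1{\zeta(2)}\int_0^x\log^2t\,dt+3\int_0^x\Big(\mathcal D\Big(\frac tq\Big)+\mathcal D\Big(\frac{x-t}q\Big)\Big)\log t\,dt\Big)dq .
\]
The Dirichlet series of $\Sg_1$ has residue $1$ at $s=1$. It equals $\zeta(s)\zeta(s+1)$ times an Euler product which is bounded for $\Re s\ge-1/4$ and is $1/\zeta(2)$ at $s=0$. Perron's formula therefore gives
\[
\int_0^U\mathcal D(u)\,du=U\Big(c-\frac{\log U}{2\zeta(2)}\Big)+O(U^{3/4})\qquad(U\ge1)
\]
for a constant $c$. Integrate by parts, treating $t<q$ and $t>x-q$ trivially, and use \eqref{B}. The large bracket becomes
\[
\frac x{\zeta(2)}\Big(\log^2x-3\log x\log h+\frac94\log^2h+\ell\Big)+O(xh^{-\delta}\log x),
\]
where $\ell$ is an affine function of $\log x$ and $\log h$ with absolute coefficients, and we take $\delta<1/4$. The quadratic part is $\frac14\log^2(q^3/x)$. Integrating over $q$, and noting that the range $q\le Q_0$ may be put back, we get the formula for $M$.

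\medskip\noindent\emph{The other centring and the converse.}
Let $M_2^*$ be the sum in \eqref{easy} with $\theta(x)/\phi(q)$ in place of $x/\phi(q)$. Then
\[
M-M^*=\Delta(x)\Big(3M_2^*+\Delta(x)^2\sum_{q\le Q}\frac1{\phi(q)}+O\big(|\Delta(x)|\log^2x\big)\Big).
\]
By \eqref{easy} this is $\doteq0$, which gives the formula for $M^*$.

Now let $Q=x^\lambda$ with $\lambda>1/2$. Harper and Soundararajan \cite{HS} prove that the variance of $\Lambda$ in the reduced classes, summed over $q\le Q$, is at least $(1-o(1))Qx\log(Q^2/x)$. The higher prime powers have variance $\lesssim Qx^{1/2}+x$, so $M_2^*\gg Qx$. Thus $|M-M^*|\gg Qx|\Delta(x)|$ whenever $|\Delta(x)|\ge x^{1/2}$. The hypothesis of the converse now gives $\Delta(x)\lesssim x^\lambda$, and so $\zeta(s)\ne0$ for $\Re s>\lambda$. \qed

\section{Proof of \eqref{A}}

The bound \eqref{triv} loses only if $S$ is large at many pairs $\alpha,\alpha'$ with $l\alpha\approx l'\alpha'$. A bilinear estimate, in the spirit of Vaughan's treatment of $\alpha p$ \cite{V1}, will show that such pairs must have a small common denominator. Zero-density estimates show that few large values share a denominator, and Lemma \ref{walk} shows that so sparse a set has few such pairs.

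For $\alpha,\alpha'\in\mathbb R/\mathbb Z$ let
\begin{gather*}
P(\alpha):=\min_{k\ge1}\max(k,x\|k\alpha\|),\qquad P(\alpha,\alpha'):=\min_{k\ge1}\max(k,x\|k\alpha\|,x\|k\alpha'\|),\\
H(\alpha,\alpha'):=\min_{(u,v)\in\mathbb Z^2\setminus\{0\}}\max(|u|,|v|,x\|u\alpha-v\alpha'\|).
\end{gather*}
By Dirichlet's theorem $P(\alpha)\le x^{1/2}$. Write $\alpha=b/r+\beta$ with $(b,r)=1$, where $r$ is the least $k$ attaining $P(\alpha)$. Let $\mathfrak M(U,T)$ be the set of $\alpha$ with $r\sim U$ and $\max(1,x|\beta|)\sim T$. On this set $\cP\le P(\alpha)<4\cP$, where $\cP:=UT$. We call a set \emph{spaced} if its points are at least $1/x$ apart.

\medskip
Let $N(\sigma,W,\chi)$ count the zeros of $L(s,\chi)$ with real part at least $\sigma\ge1/2$ and height at most $W$. Let $c(\sigma)$ be $3/(2-\sigma)$ on $[\frac12,\frac34]$, $3/(3\sigma-1)$ on $[\frac34,\frac45)$, and $2$ on $[\frac45,1]$. For $r,U,W\ll x$ we have
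\begin{gather}
\sum_{\chi\,(r)}N(\sigma,W,\chi)\lesssim(rW)^{c(\sigma)(1-\sigma)},\qquad
\sum_{r\le U}\ \sideset{}{^*}\sum_{\chi\,(r)}N(\sigma,W,\chi)\lesssim(U^2W)^{c(\sigma)(1-\sigma)},\label{zd1}\\
\sum_{r\le U}\ \sideset{}{^*}\sum_{\chi\,(r)}N(\sigma,W,\chi)\lesssim(U^2W^{6/5})^{20(1-\sigma)/9}.\label{zd2}
\end{gather}
For \eqref{zd1} see \cite[Theorem 10.4]{IK} when $\sigma<4/5$ and Jutila \cite[Theorem 1]{Ju} when $\sigma\ge4/5$. The bound \eqref{zd2} is due to Heath-Brown \cite[Theorem 2]{HB}. Pintz \cite{Pi} applies these theorems on very wide major arcs too.

\begin{lemma}\label{zeros}
On $\mathfrak M(U,T)$ we have $S=Z^++Z^-+O(x^{3/4+\epsilon})$, where
\[
Z^+\lesssim x^{7/8}\cP^{-1/4},\qquad Z^-\lesssim x^{4/5}+x^{1/2}\cP^{7/10}.
\]
If $A\subseteq\mathfrak M(U,T)$ is spaced, and $A^{(r)}$ is its part with denominator $r$, then
\[
\sum_A|Z^+|^2\lesssim x^{7/4}\cP^{1/2},\qquad\sum_{A^{(r)}}|Z^-|^2\lesssim x^{8/5}\cP^{3/7},\qquad\sum_A|Z^-|^2\lesssim x^{8/5}\cP^{8/9},
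\]
the last provided that $\cP\le x^{9/20}$.
\end{lemma}

\begin{proof}
Put $I_\rho(\beta):=\int_1^xy^{\rho-1}e(\beta y)dy$. The explicit formula gives
\begin{equation}\label{explicit}
\sum_{n\le x}\vartheta(n)e(n\alpha)=\frac{\mu(r)}{\phi(r)}I_1(\beta)-\frac1{\phi(r)}\sum_{\chi\,(r)}\tau(\bar\chi)\chi(b)\sum_{|\gamma|\le x}I_\rho(\beta)+O(x^{1/2+\epsilon}).
\end{equation}
Here $\rho$ runs over the non-trivial zeros of the primitive $L$-function and $\gamma=\Im\rho$. Let $Z^+$ and $Z^-$ be the parts of the second term with $\Re\rho\ge4/5$ and $\Re\rho<4/5$.

The exponential sum of $\Lambda_R$ is a sum over the Farey fractions of order $R$, and all but the one nearest to $\alpha$ contribute $\lesssim R^2$ in total. If $P(\alpha)\le R$, the nearest one is $b/r$, and it gives the first term of \eqref{explicit} up to $O(1)$. If $P(\alpha)>R$, both its contribution and that term are $\lesssim x/R$. This proves the decomposition.

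Write $\sigma=\max(\Re\rho,\frac12)$, so that $\sigma\le7/8$ by \eqref{qrh}. The first and second derivative tests give $I_\rho(\beta)\lesssim x^\sigma T^{-1/2}$ on $\mathfrak M(U,T)$. They also give $I_\rho(\beta)\lesssim x^\sigma/|\gamma|$ when $|\gamma|>100T$ and $|\beta|\le3T/x$.

For $W\ge T$ the zero counts up to height $W$, for one modulus $r\sim U$ and for all conductors up to $2U$, are $\lesssim(W/T)\mathcal N_1$ and $\lesssim(W/T)\mathcal N_2$ respectively, where
\[
\mathcal N_1:=\cP^{c(\sigma)(1-\sigma)},\qquad\mathcal N_2:=\begin{cases}\cP^{4(1-\sigma)}&\text{if }\sigma\ge4/5,\\ \cP^{40(1-\sigma)/9}&\text{if }\sigma<4/5.\end{cases}
\]
For the last case use \eqref{zd2} if $\sigma\ge5/8$ and \eqref{zd1} otherwise, so that the exponent of $W$ is at most $1$. It follows that
\[
Z^\pm\lesssim\cP^{-1/2}\max_\sigma x^\sigma\mathcal N_1,
\]
with $\sigma$ in the range belonging to $Z^\pm$.

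For the mean squares, use the inequality $\sum|g(\beta)|^2\ll x\int|g|^2+x^{-1}\int|g'|^2$ for each $b$, with integrals over $|\beta|\le3T/x$. Then sum over $b$ by orthogonality. Since $I_\rho'=2\pi iI_{\rho+1}$, the derivative term is treated like the first. For each $\chi$ we have
\[
\int_{|\beta|\le3T/x}\Big|\sum_\rho I_\rho(\beta)\Big|^2d\beta\lesssim\sum_\rho x^{2\sigma-1}\min(1,T/|\gamma|).
\]
For $|\gamma|\le100T$ this is Plancherel's theorem, together with the fact that a unit interval contains $O(\log x)$ ordinates. For $|\gamma|>100T$ it follows from the pointwise bound and Cauchy's inequality. Finally $|\tau(\bar\chi)|^2$ is at most the conductor $r^*$ of $\chi$, and $\sum_{r\sim U,\,r^*|r}r^*/\phi(r)\lesssim1$. Therefore
\[
\sum_{A^{(r)}}|Z^\pm|^2\lesssim\max_\sigma x^{2\sigma}\mathcal N_1,\qquad\sum_A|Z^\pm|^2\lesssim\max_\sigma x^{2\sigma}\mathcal N_2 .
\]

It remains to find the maxima, using $\cP\le x^{1/2}$. For $Z^+$ they occur at $\sigma=7/8$. For the pointwise bound on $Z^-$ use $c(\sigma)\le12/5$ and compare the two endpoints. For the mean squares of $Z^-$ the maxima occur as $\sigma\to4/5$, because $c(\sigma)(1-\sigma)$ has derivative greater than $-4$, and because $\cP^{40/9}\le x^2$ when $\cP\le x^{9/20}$.
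\end{proof}

The first bound in \eqref{easy} follows at once. By Parseval mod $q$, the sum in the second is
\[
\lesssim\max_{U\le Q}\frac1U\sum_{r\sim U}\sum_{(b,r)=1}\Big|\sum_{n\le x}\vartheta(n)e(bn/r)-\frac{\mu(r)x}{\phi(r)}\Big|^2 .
\]
For $U\ge x^{1/4}$ this is $\lesssim Ux+x^2/U$ by the large sieve. For smaller $U$ it is $\lesssim x^{7/4}$ by \eqref{explicit} and Lemma \ref{zeros}. This proves \eqref{easy}.

\medskip
We need two counting facts. Let $\nu_Y(\alpha,\alpha')$ be the number of $(u,v)\ne0$ with $|u|,|v|\le Y$ and $\|u\alpha-v\alpha'\|\le Y/x$. The lattice $\{(u,v,x(u\alpha-v\alpha'-z)):u,v,z\in\mathbb Z\}$ has covolume $x$ and first minimum $\asymp H(\alpha,\alpha')$. Its dual has first minimum $\asymp P(\alpha,\alpha')/x$. By Minkowski's second theorem and transference, the product of its first two minima is $\asymp P(\alpha,\alpha')$. Hence
\begin{equation}\label{lattice}
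\nu_Y(\alpha,\alpha')\ll\frac Y{H(\alpha,\alpha')}+\frac{Y^2}{P(\alpha,\alpha')}+\frac{Y^3}x .
\end{equation}

Next let $A$ be spaced, with $|A|\le x^{1/2}$ and $P(\alpha)>Y\ge1$ on $A$. Then
\begin{equation}\label{pairs}
\#\{(\alpha,\alpha')\in A^2:H(\alpha,\alpha')\le Y\}\lesssim Y^2|A| .
\end{equation}
Indeed the minimising $u,v$ are both non-zero, so by the Fej\'er kernel the count is
\[
\ll\frac Yx\sum_{|j|\le x/Y}\Big|\sum_{0<|u|\le Y}\sum_{\alpha\in A}e(ju\alpha)\Big|^2\lesssim\frac{Y^3|A|^2}x+\frac{Y^2}x\sum_{|n|\le x}\Big|\sum_{\alpha\in A}e(n\alpha)\Big|^2 ,
\]
and the large sieve gives \eqref{pairs}.

The next lemma is related to the bounds of Banks and Shparlinski \cite{BS} for products of an interval and an arbitrary set modulo a prime.

\begin{lemma}\label{walk}
Let $L\le x^{1/4}$ and $k\le\cQ\le x^{1/2}$. Let $B$ be a spaced set of $K\le x^{1/2}$ points, all with $\|k\alpha\|\le\cQ/x$ and $P(\alpha)\ge\cP\ge x^{1/3}$. Then
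\[
\#\{\alpha,\alpha'\in B,\ l,l'\sim L:\|l\alpha-l'\alpha'\|\le4L/x\}\lesssim K^{4/3}L^2\cP^{-1/3}+K^{7/6}L .
\]
\end{lemma}

\begin{proof}
Write $l=gm$, where $g$ is composed of primes dividing $k$ and $(m,k)=1$. There are $\lesssim1$ possible $g$. Cutting the circle into short arcs and applying Cauchy's inequality, we may suppose that $l$ and $l'$ have the same $g$.

Put $Y:=L/g$. Then $m\alpha-m'\alpha'$ is within $O(Y/x)$ of one of the $g$ points $j/g$. By Cauchy's inequality again, the count for each $j$ is $\ll\mathcal E_0$, where $\mathcal E_0$ is the number of solutions of
\begin{equation}\label{edge}
\|m\alpha-m'\alpha'\|\le Y/x,\qquad m,m'\sim Y,\quad(mm',k)=1,\quad\alpha,\alpha'\in B .
\end{equation}
So we have to bound $g\mathcal E_0$.

Write $\alpha=b/k+t/x$ with $|t|\le\cQ/k$. As $Y\cQ\le x^{3/4}$, \eqref{edge} forces $mb\equiv m'b'\ (k)$ and $|mt-m't'|\le Y$. In particular $\alpha,m,m'$ determine $\alpha'$ up to $O(1)$ choices.

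Regard the solutions of \eqref{edge} as the edges of a symmetric multigraph on $B$. By the Blakley--Roy inequality \cite{BR}, it has at least $\mathcal E_0^3/K^2$ walks $\alpha_0,\alpha_1,\alpha_2,\alpha_3$ of length three. For such a walk, $u:=m_1m_2m_3$ and $v:=m_1'm_2'm_3'$ satisfy
\[
ub_0\equiv vb_3\ (k),\qquad u,\ v,\ |ut_0-vt_3|\ll Y^3 .
\]
Conversely $\alpha_0,u,v$ determine the walk up to $\lesssim1$ choices.

For given $\alpha_0$ and $\alpha_3$, the points $(u,v)$ lie in a plane lattice of covolume $k':=k/(k,b_0,b_3)$, and in a symmetric convex body of area $\ll Y^6/\max(1,|t_0|)$. We have $k'\max(1,|t_0|)\ge P(\alpha_0)\ge\cP$. Also every non-zero lattice point has $\max(|u|,|v|,|ut_0-vt_3|)\ge H(\alpha_0,\alpha_3)$. So the number of $(u,v)$ is $\ll Y^6/\cP+Y^3/H(\alpha_0,\alpha_3)$.

Applying \eqref{pairs} to the pairs with $H\le K^{1/2}$ gives $\sum_{B^2}1/H\lesssim K^{3/2}$. Thus
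\[
\mathcal E_0^3/K^2\lesssim K^2Y^6/\cP+K^{3/2}Y^3,
\]
and the lemma follows since $gY=L$.
\end{proof}

\noindent\emph{Reduction to a set of large values.}
Fix a small $\eta>0$. It is enough to prove \eqref{A} with an extra factor $x^{O(\eta)}$. The set where $|S|\le x^{3/4+\eta}$ is dealt with by \eqref{triv} and $\int|S|^2\lesssim x$. Split the rest of the circle into $O(\log^3x)$ sets $\mathcal A\subseteq\mathfrak M(U,T)$, on each of which $|S|\sim V\ge x^{3/4+\eta}$ and one of $|Z^\pm|$ is at least $V/3$.

Let $F:=|S|^21_{\mathcal A}$, and let $A$ be a maximal spaced subset of $\mathcal A$. Then $\int F^2\ll V^4|A|/x$, so by \eqref{triv} we may assume that
\[
V^4|A|\ge x^{7/2+\eta}.
\]
By Lemma \ref{zeros} this excludes $Z^+$. For $Z^-$, that lemma and the large sieve give
\begin{equation}\label{mass}
V^2|A|\lesssim\mathcal M:=\min(x^2,\ x^{8/5}\cP^{8/9}).
\end{equation}
In particular $|A|\le x^{1/2}$. If $\cP\le x^{1/3}$ then $V^4|A|\lesssim x^{16/5+8/27}$, which is too small, so $\cP>x^{1/3}$. Moreover $V^{-2}\lesssim\mathcal Mx^{-7/2}$, and hence
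\begin{equation}\label{local}
|A^{(r)}|\lesssim x^{8/5}\cP^{3/7}V^{-2}\lesssim x^{-3/10}\cP^{4/3}.
\end{equation}

The function $\xi\mapsto\sum_{l\sim L}l^{-1}\sum_{l\alpha=\xi}F(\alpha)$ has Fourier coefficients $\sum_{l\sim L}\hat F(jl)$. It is $\ll V^2|A_\xi|/L$, where
\[
A_\xi:=\{(\alpha,l):\alpha\in A,\ l\sim L,\ \|l\alpha-\xi\|\le2L/x\}.
\]
By Parseval, therefore,
\begin{equation}\label{VE}
\cV_L(F)^2\ll\frac{V^4\mathcal E}{xL},\qquad\mathcal E:=\frac xL\int_0^1|A_\xi|^2d\xi=\sum_{\alpha,\alpha'\in A}\omega(\alpha,\alpha').
\end{equation}
Here $\omega(\alpha,\alpha')$ is $x/L$ times the sum over $l,l'\sim L$ of the measure of the set of $\xi$ with $(\alpha,l),(\alpha',l')\in A_\xi$. So $\omega\ll\#\{l,l'\sim L:\|l\alpha-l'\alpha'\|\le4L/x\}$.

\medskip\noindent\emph{The bilinear estimate.}
Apply Vaughan's identity with both parameters equal to $x^{3/8}$. A point of $A$ has a Dirichlet approximation with denominator between $x^{1/4}$ and $x^{3/4}$, since $\cP>x^{1/4}$. So the type I sums are $\lesssim x^{3/4}$ on $A$, as are the exponential sums of $\Lambda_R$ and of the higher prime powers. After splitting $A$ into $O(\log x)$ parts, we may therefore suppose that on $A$
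\[
V\lesssim\Big|\sum_{n\sim N}b_n\sum_{m\in I_n}a_me(\alpha mn)\Big|,\qquad x^{3/8}\ll N\le x^{1/2},
\]
where $a_m,b_n\lesssim1$ and the $I_n\subseteq[1,x/N]$ are intervals.

Sum this over $A_\xi$, insert unimodular coefficients to remove the absolute values, and apply Cauchy's inequality in $m$. This gives
\[
|A_\xi|^2V^2\lesssim\frac xN\sum_{(\alpha,l),(\alpha',l')\in A_\xi}\ \sum_{n,n'\sim N}\min\Big(\frac xN,\frac1{\|n\alpha-n'\alpha'\|}\Big).
\]
An arc of length $N/x$ contains $n\alpha-n'\alpha'$ for at most $1+\nu_N(\alpha,\alpha')$ pairs $(n,n')$. Also $\nu_N\ge1$, because $H(\alpha,\alpha')\le4L\le N$. Using \eqref{lattice} and integrating over $\xi$, we get
\[
\mathcal EV^2\lesssim x^2\sum_{\alpha,\alpha'\in A}\omega(\alpha,\alpha')\Big(\frac1{NH(\alpha,\alpha')}+\frac1{P(\alpha,\alpha')}+\frac Nx\Big).
\]
Since $V^2\ge x^{3/2+2\eta}$, the term $N/x$ can be absorbed into the left side, and so can the terms $1/P$ with $P>x^{1/2-\eta}$. Thus
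\[
\mathcal EV^2\lesssim x^2(\Sigma_1+\Sigma_2),\qquad\Sigma_1:=\frac1N\sum\frac\omega H,\qquad\Sigma_2:=\sum_{P\le x^{1/2-\eta}}\frac\omega P .
\]
In view of \eqref{mass} and \eqref{VE}, the estimate \eqref{A} will follow from
\begin{equation}\label{goal}
\Sigma_1+\Sigma_2\lesssim L(L+x^{1/8})\,|A|\,\max\big(x^{-1/2},\ x^{-1/10}\cP^{-8/9}\big).
\end{equation}

By \eqref{lattice} we have $\omega\ll L/H+L^2/\cP$, and $\omega$ vanishes unless $H\le4L$. So \eqref{pairs} gives
\[
\Sigma_1\lesssim\frac{|A|}N\Big(L+\frac{L^3}{\cP}\Big)\ll|A|\big(Lx^{-3/8}+L^2x^{-1/8}\cP^{-1}\big),
\]
which is acceptable for \eqref{goal}.

For $\Sigma_2$, consider the pairs with $\cQ/2<P(\alpha,\alpha')\le\cQ\le x^{1/2-\eta}$. Both points lie in
\[
B_k:=\{\alpha\in A:\|k\alpha\|\le\cQ/x\}
\]
for some $k\le\cQ$. If $\alpha=b/r+\beta$ lies in $B_k$, then $k\|r\alpha\|+r\|k\alpha\|<1$. Hence $r|k$ and $(k/r)P(\alpha)\le\cQ$. It follows that $\sum_k|B_k|\le|A|\cQ/\cP$, and by \eqref{local} that $|B_k|\lesssim K:=x^{-3/10}\cP^{4/3}$. Lemma \ref{walk} now gives
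\[
\Sigma_2\lesssim\frac{|A|}{\cP}\Big(L^2\Big(\frac K\cP\Big)^{1/3}+LK^{1/6}\Big)=|A|\,x^{-1/10}\cP^{-8/9}\big(L^2+Lx^{1/20}\cP^{1/9}\big).
\]
As $x^{1/20}\cP^{1/9}\le x^{1/20+1/18}\le x^{1/8}$, this proves \eqref{goal}, and with it \eqref{A}. \qed

\section{Proof of \eqref{B}}

Expanding the Euler product gives
\begin{equation}\label{c}
\Sg(\bl)=\sum_{gd_i|l_i}c(g,\bd),\qquad c(g,\bd):=\mu(g)\prod_{p|gD}\mathfrak b_p\prod_{p\nmid gD}\mathfrak a_p\ll(gD)^{\epsilon-1}.
\end{equation}
Here and below $D:=d_1d_2d_3$, and $gD$ is squarefree. Comparing Euler factors shows that
\[
\sum_{gd_1|l}\frac{c(g,\bd)}{gd_2d_3}=\Sg_0(l),\qquad\sum\frac{c(g,\bd)}{g^2D}=C.
\]
So $\mathcal F(h)=\mathcal F(h,0)$, where
\begin{gather*}
\mathcal F(h,z):=\sum_{g,\bd}\frac{c(g,\bd)}{(gD)^z}\,\mathcal R_{\bd}(h/g),\\
\mathcal R_{\bd}(h):=\sum_{d_i|l_i}w(\bl/h)-\sum_{i=1}^3\frac{d_i}D\sum_{d_i|l\ne0}(h-|l|)_++\frac{2h^2}D .
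\end{gather*}
For fixed $h$ the series is holomorphic in $\Re z>-1$. We evaluate it for small $z>0$ and then continue to $z=0$.

\medskip\noindent\emph{Poisson summation.}
The number $hw(\bl/h)$ is the measure of the set of $t$ for which $t$, $t+l_1$, $t-l_2$ all lie in $[0,h]$. So the Fourier transform of $w$ is a product of three sinc functions. The lattice $\{d_i|l_i\}$ has covolume $D$, and its dual is the same lattice rotated through a right angle and divided by $D$. Therefore
\[
\sum_{d_i|l_i}w(\bl/h)=\frac{h^2}D\sum_{d_i|n_i}\ \prod_{i=1}^3\frac{\sin(\pi hn_i/D)}{\pi hn_i/D},
\]
where for the moment both sums run over all integer triples with sum $0$, zero entries allowed. Put
\[
B(y):=\sum_{m\in\mathbb Z}\Big(1-\frac{|m|}y\Big)_+-y=y\sum_{k\ne0}\Big(\frac{\sin\pi ky}{\pi ky}\Big)^2 .
\]
On the left, the terms with $l_i=0$ give $B(hd_i/D)+hd_i/D$. On the right, the origin gives $h^2/D$ and the other terms with $n_i=0$ give $(hd_i/D)B(h/d_i)$. Also $\sum_{d_i|l\ne0}(h-|l|)_+=h(B(h/d_i)+h/d_i-1)$. Hence
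\[
\mathcal R_{\bd}(h)=2-\sum_{i=1}^3B(hd_i/D)+\frac{D^2}{\pi^3h}\sum_{\substack{d_i|n_i\\ n_1n_2n_3\ne0}}\ \prod_{i=1}^3\frac{\sin(\pi hn_i/D)}{n_i}.
\]
The last sum splits into six cones, which contribute equally after summation over $\bd$. So from now on $\bn$ has $n_1,n_2>0$ and $n_3=n_1+n_2$.

We use $4\sin X\sin Y\sin(X+Y)=\sin2X+\sin2Y-\sin2(X+Y)$ and, for $-1<\Re s<0$, the Mellin transforms
\[
\int_0^\infty\frac{B(y)}{y^{s+1}}dy=\frac{2\zeta(s)}{s(s+1)},\qquad\int_0^\infty\frac{\sin y}{y^{s+2}}dy=-\Gamma(-1-s)\cos\frac{\pi s}2 .
\]
For small $z>0$, and with $a:=s+z$ throughout, we obtain
\begin{gather}
\mathcal F(h,z)=2\mathcal Z(z,z)+\frac1{2\pi i}\int_{(-z/2)}\Psi(s,z)h^sds,\label{mellin}\\
\Psi(s,z):=\frac3{\pi^2}(2\pi)^s\Gamma(-1-s)\cos\Big(\frac{\pi s}2\Big)\frac{\mathcal Y(s,a)}{\zeta(1+a)}-\frac{6\zeta(s)}{s(s+1)}\mathcal Z(a,z),\notag
\end{gather}
all sums and integrals converging absolutely. Here
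\begin{gather*}
\mathcal Z(a,z):=\sum\frac{c(g,\bd)}{(gd_1d_2)^ad_3^z}=\prod_p\big(\mathfrak a_p+\mathfrak b_p(p^{-a}+p^{-z})\big)=\zeta(1+a)\zeta(1+z)\mathcal G(a,z),\\
\mathcal Y(s,a):=\sum_{\bn}\kappa_s(\bn)\tau_a(\bn),\qquad\kappa_s(\bn):=\frac{n_3^{1+s}-n_1^{1+s}-n_2^{1+s}}{n_1n_2n_3},\\
\tau_a(\bn):=\zeta(1+a)\sum_{g,\bd:\ d_i|n_i}\frac{c(g,\bd)D}{(gD)^a}=\prod_p\frac{\mathfrak a_p+\mathfrak b_pp^{-a}\big(p(1_{p|n_1}+1_{p|n_2}+1_{p|n_3})-1\big)}{1-p^{-1-a}}.
\end{gather*}
The product $\mathcal G$ is holomorphic and bounded for $\Re a,\Re z\ge-1/4$, and $\mathcal G(0,0)=\prod(1-p^{-2})=1/\zeta(2)$. The product for $\tau_a$ converges for $|\Re a|\le1/4$ and is $\ll n_3^{3|\Re a|+\epsilon}$. It behaves like a product of three divisor functions, and the next lemma gives its mean value.

\begin{lemma}\label{ternary}
There are absolute constants $\eta_0,\delta_0,C_0>0$ such that, for $|\Re a|\le\eta_0$, $a\ne0$, $N\ge1$ and $y_1,y_2\le N$,
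\[
\sum_{n_1\le y_1,\,n_2\le y_2}\tau_a(\bn)=\sum_{I\subseteq\{1,2,3\}}\zeta_I(a)C_I(a)\int_0^{y_1}\!\!\int_0^{y_2}\prod_{i\in I}n_i^{-a}\,dn_2\,dn_1+O\big(N^{2-\delta_0}(|a|^{-3}+|a|^{C_0})\big).
\]
Here $\zeta_I(a):=\zeta(1+a)^{3-|I|}\zeta(1-a)^{|I|}$, the $C_I$ are holomorphic and bounded, and $C_I(0)=1/\zeta(2)$.
\end{lemma}

\begin{proof}
Choose small constants $\eta_0<\rho_1<\rho_2$, each sufficiently small in terms of the next. With $\sigma_{-a}(m)=\sum_{d|m}d^{-a}$ we have
\[
\tau_a(\bn)=\sum_{e_i|n_i}\beta_a(\be)\prod_i\sigma_{-a}(n_i/e_i),
\]
where $\beta_a$ has the local generating polynomials
\[
\frac{\mathfrak a_p-\mathfrak b_pp^{-a}+\mathfrak b_pp^{1-a}(X_1+X_2+X_3)}{1-p^{-1-a}}\prod_{i=1}^3(1-p^{-a}X_i).
\]
The constant term is $1+O(p^{2\eta_0-2})$, the linear coefficients are $O(p^{2\eta_0-1})$, and the others are $O(p^{4\eta_0})$. So with $E:=e_1e_2e_3$ we have $\sum|\beta_a(\be)|E^{-3/5}\ll1$. Using the two largest $e_i$, we see that only $O(N^2E^{-2/3})$ of our $\bn$ have $e_i|n_i$ for all $i$. Hence the terms with $E>N^{\rho_1}$ are negligible.

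For each remaining $\be$ we apply the circle method to $e_1m_1+e_2m_2=e_3m_3$. The hyperbola method gives the standard estimates, for $(b,r)=1$ and $|\alpha-b/r|\le r^{-2}$,
\begin{gather*}
\sum_{m\le y}\sigma_{-a}(m)e\Big(\frac{bm}r\Big)=\frac{\zeta(1+a)}{r^{1+a}}\,y+\frac{\zeta(1-a)}{r^{1-a}}\,\frac{y^{1-a}}{1-a}+O\big((r(1+|a|))^{O(1)}y^{2/3}\big),\\
\sum_{m\le y}\sigma_{-a}(m)e(\alpha m)\ll(1+|a|)\,y^{O(\eta_0)}\Big(\frac yr+y^{1/2}+r\Big)\log2r .
\end{gather*}
Take as major arcs $|\alpha-b/r|\le N^{\rho_2-1}$ with $r\le N^{\rho_2}$. Off these, the second estimate applied at $e_1\alpha$ bounds the first generating function by $(1+|a|)N^{1-\rho_2/2}$, and Parseval handles the other two. On the major arcs we use the first estimate and partial summation, and then complete the singular integral and series. This gives the stated main terms, with $C_I(a)=\sum_{\be}\beta_a(\be)\mathfrak s_I(\be)$ and
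\[
\mathfrak s_I(\be):=\frac1E\sum_{r=1}^\infty\phi(r)\prod_{i\notin I}\Big(\frac{(r,e_i)}r\Big)^{1+a}\prod_{i\in I}e_i^a\Big(\frac{(r,e_i)}r\Big)^{1-a}.
\]
Since $\phi(r)\prod_i((r,e_i)/r)\le E^{1/3}(r,E)^2/r^2$, we have $\mathfrak s_I(\be)\ll E^{-2/3+O(\eta_0)}$. So the sums over $r$ and $\be$ can be completed with a power saving, and $C_I$ is holomorphic and bounded.

At $a=0$ the series $\mathfrak s_I$ does not depend on $I$. For real $a>0$ the mean value of $\tau_a$ is $\zeta(1+a)^3C_\emptyset(a)$ by what we have proved, and it is $\zeta(1+a)\mathcal Z(a,a)$ directly from the definition. So $C_\emptyset(a)=\mathcal G(a,a)$, and $C_I(0)=1/\zeta(2)$.
\end{proof}

\noindent\emph{Continuation of $\mathcal Y$.}
Let $\delta>0$ be small in terms of $\eta_0,\delta_0,C_0$, and suppose that $|\Re s|\le\delta$ and $0<|z|\le\delta/10$. For $n_1\le n_2$ we have
\[
n_2n_3\kappa_s(\bn)=(1+s)\int_0^1(n_2+tn_1)^sdt-n_1^s .
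\]
It follows that, for $n_1,n_2\ge1/2$ and $i,j\in\{0,1\}$,
\[
\partial_1^i\partial_2^j\kappa_s\ll(1+|s|)^3n_3^{\delta-2}n_1^{-i}n_2^{-j}.
\]
Also $\kappa_s\ll n_3^\delta/(n_1n_2)$ there.

Let $\psi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Apply Lemma \ref{ternary} and partial summation in two variables, on smooth dyadic ranges of $n_3$. For any $X\ge2$ this gives
\begin{multline}\label{Y}
\mathcal Y(s,a)=\sum_{\bn}\kappa_s(\bn)\tau_a(\bn)\psi(n_3/X)-\sum_I\frac{\zeta_I(a)C_I(a)J_I(s,a)}{|I|a-s}\int_1^2\psi'(u)(uX)^{s-|I|a}du\\
+O\big(X^{-\delta_0/2}(1+|s|)^{C_0+3}(1+|a|^{-3})\big),
\end{multline}
where
\[
J_I(s,a):=\int_0^1\kappa_s(\bn)\prod_{i\in I}n_i^{-a}\,du,\qquad\bn=(u,1-u,1).
\]
The error term is a uniformly convergent sum of functions holomorphic for $a\ne0$. So \eqref{Y} continues $\mathcal Y$ meromorphically to our region.

For $|\Im s|\ge1$, take $X$ to be a large fixed power of $2|s|$, the power not depending on $\delta$. Since $\kappa_s(u,1-u,1)\ll\min(|s|,1/u)u^{-\delta}$ for $u\le1/2$, we have $J_I\ll|s|^{1/8}$. Hence $\mathcal Y\ll|s|^{1/4}$ once $\delta$ is small. By \eqref{qrh} we have $1/\zeta(1+a)\ll|s|^\epsilon$, and the gamma and cosine factors together are $\ll|s|^{\delta-3/2}$. Therefore
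\begin{equation}\label{decay}
\Psi(s,z)\ll|s|^{-9/8}\qquad(|\Im s|\ge1),
\end{equation}
uniformly for $z$ in compact subsets of $0<|z|\le\delta/10$.

Now fix $X$. As $\kappa_0=0$, \eqref{Y} shows that
\[
\mathcal Y(s,a)=\sum_I\frac{\zeta_I(a)C_I(a)J_I(s,a)}{|I|a-s}+\frac s{a^3}\times(\text{a holomorphic function}).
\]
Moreover $J_I(s,a)/s$ is holomorphic, and its value at the origin is
\[
-\int_0^1\frac{u\log u+(1-u)\log(1-u)}{u(1-u)}\,du=\frac{\pi^2}3 .
\]
It follows that $sza^2(s+2z)(2s+3z)\Psi(s,z)$ is holomorphic for $|\Re s|\le\delta$ and $|z|\le\delta/10$. Expand $\Psi$ at the origin into homogeneous rational functions of $(s,z)$. Since $s\Gamma(-1-s)\to1$ as $s\to0$, the lowest degree is $-3$, and that term is $1/\zeta(2)$ times
\begin{equation}\label{lead}
\sum_{k=0}^3\binom3k\frac{(-1)^k}{a^2(ka-s)}+\frac3{saz}=\frac{3(3s+4z)}{s(s+z)(s+2z)(2s+3z)} .
\end{equation}

\noindent\emph{Conclusion.}
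By \eqref{decay} we may move the line in \eqref{mellin} to $\Re s=-\delta$. We cross the poles at $s=-z$, $-3z/2$ and $-2z$. The pole at $s=0$ is simple, so its residue does not depend on $h$. Thus
\[
\mathcal F(h,z)=c(z)+\frac1{2\pi i}\oint_{|s|=\delta/2}\Psi(s,z)h^sds+\frac1{2\pi i}\int_{(-\delta)}\Psi(s,z)h^sds,
\]
with $c(z):=2\mathcal Z(z,z)-\operatorname{Res}_{s=0}\Psi(s,z)$. By analytic continuation this holds for $0<|z|<\delta/10$.

Average the identity over the circle $|z|=\delta/20$. The left side becomes $\mathcal F(h)$, the first term on the right becomes a constant, and the last becomes $O(h^{-\delta})$. In the middle term $\Psi$ is replaced by the constant term of its Laurent expansion in $z$. This is a meromorphic function of $s$ whose only pole is at $0$, and by \eqref{lead} it equals
\[
\frac9{2\zeta(2)s^3}+O(|s|^{-2}).
\]
So the middle term is a quadratic polynomial in $\log h$ with leading coefficient $9/(4\zeta(2))$. This proves \eqref{B} and completes the proof of the theorem. \qed

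\begin{thebibliography}{99}
\bibitem{BS} W. D. Banks and I. E. Shparlinski, Congruences with intervals and arbitrary sets, Arch. Math. 114 (2020).
\bibitem{BR} G. R. Blakley and P. Roy, A H\"older type inequality for symmetric matrices with nonnegative entries, Proc. Amer. Math. Soc. 16 (1965).
\bibitem{BK} T. F. Bloom and V. Kuperberg, Odd moments and adding fractions, arXiv:2312.09021.
\bibitem{dlB} R. de la Bret\`eche, R\'epartition conjointe de trois nombres premiers et applications, arXiv:2410.02480.
\bibitem{HS} A. J. Harper and K. Soundararajan, Lower bounds for the variance of sequences in arithmetic progressions: primes and divisor functions, Q. J. Math. 68 (2017).
\bibitem{HB} D. R. Heath-Brown, The density of zeros of Dirichlet's $L$-functions, Canad. J. Math. 31 (1979).
\bibitem{Ho} C. Hooley, On the Barban--Davenport--Halberstam theorem VIII, J. reine angew. Math. 499 (1998).
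\bibitem{IK} H. Iwaniec and E. Kowalski, Analytic Number Theory, Amer. Math. Soc., 2004.
\bibitem{Ju} M. Jutila, Zero-density estimates for $L$-functions, Acta Arith. 32 (1977).
\bibitem{Ku} V. Kuperberg, Odd moments in the distribution of primes, arXiv:2109.03767.
\bibitem{Le} S.-K. Leung, Moments of primes in progressions to a large modulus, preprint, 2024.
\bibitem{Liu} B. Liu, Improved zero-free half-planes for the quasi-Riemann hypothesis, arXiv:2610.12234.
\bibitem{MS} H. L. Montgomery and K. Soundararajan, Primes in short intervals, Comm. Math. Phys. 252 (2004).
\bibitem{OAI} OpenAI, The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane $\Re s>7/8$, preprint, 30 September 2026, github.com/openai/math.
\bibitem{P1} T. Parry, Primes in arithmetic progressions on average I, arXiv:2406.06450.
\bibitem{P2} T. Parry, Primes in arithmetic progressions on average II, arXiv:2409.00431.
\bibitem{Pi} J. Pintz, A new explicit formula in the additive theory of primes with applications I, arXiv:1804.05561.
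\bibitem{V1} R. C. Vaughan, On the distribution of $\alpha p$ modulo 1, Mathematika 24 (1977).
\bibitem{V2} R. C. Vaughan, Moments for primes in arithmetic progressions II, Duke Math. J. 120 (2003).
\end{thebibliography}
\end{document}
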